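\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\flow}{\operatorname{flow}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\newcommand{\Link}{\textnormal{\textsc{Link}}}

\title{Length-Constrained Gomory--Hu Trees\\ in Close-to-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gomory--Hu tree records the maximum flow value between every two vertices of an undirected graph, and it can be built in about the time needed for one flow. No comparable algorithm was known when flow paths must have length at most $h$. Length-constrained expander decompositions handle many pairs at once but lose large factors in the flow value. Accurate values required one flow computation per pair.

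\smallskip

We give a close-to-linear time algorithm for all-pairs length-constrained flow. For any constants $\eps,\delta>0$, and for general lengths and capacities, it builds $O(\log n)$ trees in $O(m^{1+\eps})$ expected time. For every pair, the trees report a value that is at least $1-\delta$ times the maximum $h$-length flow and that can be routed within the capacities on paths of length $h\cdot\poly(\log n)$. With so few trees, length slack $\Omega(\log n/\log\log n)$ is necessary. For one source and all sinks we achieve constant length slack in the same time. The algorithms rest on (1) a randomized contraction that preserves short flows with only additive losses and (2) a length-constrained isolating cuts lemma.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Fast algorithms for cuts and flows draw on a small set of structural tools, among them expander decompositions, isolating cuts and Gomory--Hu trees. These tools control how much flow can be sent but not how far it travels. A recent line of work seeks versions of them that control both. Haeupler, R\"acke and Ghaffari \cite{HRG22} introduced length-constrained expander decompositions. Haeupler, Hershkowitz and Tan \cite{HHT24} extended much of the classic theory to them and computed them for general lengths and capacities. This led to fast algorithms for multi-commodity flow \cite{HHL24} and dynamic distances \cite{HLS24}.

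Routing through an expander is lossy, however. These methods give up a polylogarithmic or larger factor in congestion, which must then be reduced separately for each demand. The classic theory has a much sharper statement: the maximum flow values of \emph{all} pairs can be found for about the price of one \cite{LP21,ALPS23}. We prove a length-constrained counterpart.

\subsection{Length-Constrained Flows and Gomory--Hu Trees}

Let $G$ be an undirected graph with $n$ vertices and $m$ edges, each with a capacity and a length. Write $\flow_h(a,b)$ for the largest value of a feasible $a$--$b$ flow whose paths have length at most $h$. This quantity is positive exactly when $a$ and $b$ are within distance $h$, and for large $h$ it is the maximum flow value. Computing it for all pairs therefore generalizes both all-pairs shortest paths and all-pairs maximum flow.

For an edge-weighted tree $T$ on the vertices of $G$, let $T(a,b)$ be the smallest weight on the tree path from $a$ to $b$. Gomory and Hu \cite{GH61} showed that, without length constraints, some tree has $T(a,b)$ equal to the maximum flow value for all $a\ne b$. With length constraints one tree cannot suffice, since being within distance $h$ is not a transitive relation. We will use several trees, and we will allow paths of length $sh$, where $s$ is the \emph{length slack}.

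\subsection{Our Contributions}

Our algorithm follows the outline of Gomory and Hu, with the dual of a minimum-cost flow in the role of a minimum cut:
\begin{quote}\centering\itshape
Cut the dual potential at a random level, lower the capacity of each cut edge to the flow it carries, contract the other side, and recurse.
\end{quote}
Carrying this out efficiently gives our main result.

\begin{theorem}[Length-Constrained Gomory--Hu Trees]\label{thm:main}
Fix constants $\eps,\delta\in(0,1)$. Given an undirected graph with polynomially bounded positive integer lengths and capacities, and an integer $h\ge1$, one can compute in $O(m^{1+\eps})$ expected time edge-weighted trees $T_1,\dots,T_t$ on its vertices, with $t=O(\log n)$, such that with high probability
\[
(1-\delta)\flow_h(a,b)\ \le\ \max_i T_i(a,b)\ \le\ \flow_{sh}(a,b)\qquad\text{for all }a\ne b,
\]
where $s=(\log n)^{O(1/(\eps^2\delta))}$.
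\end{theorem}

\noindent We comment on the three parameters.
\begin{enumerate}
\item \textbf{Running Time.} Once all pairwise values are known, such trees follow from standard low-diameter decompositions. The difficulty is to avoid computing those values one at a time. To our knowledge, the best previous method with this accuracy used $\Theta(n^2)$ flow computations, even with polylogarithmic length slack. Our running time does not depend on $h$.
\item \textbf{Flow Value.} We lose a factor of only $1-\delta$. Estimates read from hop-constrained oblivious routings \cite{GHZ21} or length-constrained expanders \cite{HRG22,HHT24} lose factors between $\poly(\log n)$ and $n^{\eps}$.
\item \textbf{Length Slack.} Any construction with $\poly(\log n)$ trees needs $s=\Omega(\log n/\log\log n)$; see Section~\ref{sec:lower}.
\end{enumerate}
Our trees report flow values only, and not the flows or cuts behind them. We leave open whether the exponent in $s$ can be made an absolute constant, and whether $n^\eps$ trees with constant slack can be built in close-to-linear time.

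The proof has to answer two questions.
\begin{quote}\centering
\textbf{Challenge 1:} \emph{How can one side of a length-constrained cut be contracted?}

\smallskip
\textbf{Challenge 2:} \emph{How can we find enough cuts at once to keep the recursion cheap?}
\end{quote}

\subsubsection{Overcoming Challenge 1: Trimmed Contraction}

\paragraph{The Classic Approach.} By submodularity, contracting one side of a minimum cut between two vertices preserves all flow values between vertices on the other side.

\paragraph{Issues in the Length-Constrained Setting.} A length-constrained cut is a set of length increases and has no sides. A level set of the resulting distances does have two sides, but its boundary may have enormous capacity. Contraction also makes long detours look short. Losing even a constant factor in length per contraction would give polynomial slack after $\log n$ contractions.

\paragraph{Result.} We define a contraction whose losses add up rather than multiply. If the level is drawn from a range of size $r$, then a fixed $h$-length flow loses an $h/r$ fraction of its value in expectation, and its paths get no longer. Conversely, a flow in the contracted graph lifts back with an additive increase in cost.

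\paragraph{Techniques.} Lowering the boundary capacities to the primal flow turns the level set into a true minimum cut. An edge is lowered only if the dual does not lengthen it, and such an edge is cut with probability at most its length divided by $r$. To lift a flow, we pay once for the entire primal flow and apply classic submodularity inside the union of the two. See Section~\ref{sec:contract}.

\subsubsection{Overcoming Challenge 2: Isolating Potentials}

\paragraph{The Classic Approach.} When all minimum cuts are unbalanced, one samples terminals and finds the minimum cut around every sampled terminal with $O(\log n)$ flows \cite{LP20,AKT21,LP21}. These cuts have disjoint sides.

\paragraph{Issues in the Length-Constrained Setting.} Optimal potentials around different terminals overlap, as balls do in a metric space. We also cannot contract many of them in one graph, because each contracted vertex hides a detour of its own.

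\paragraph{Result.} We show that the \emph{upper parts} of these potentials are disjoint, and that this suffices. As a first consequence we solve the single-source problem with constant slack.

\begin{theorem}[Single-Source Length-Constrained Flows]\label{thm:ss}
In the setting of Theorem~\ref{thm:main}, given also a vertex $q$, one can compute in $O(m^{1+\eps})$ expected time values $v_a$ such that with high probability
\[
(1-\delta)\flow_h(a,q)\le v_a\le\flow_{ch}(a,q)\qquad\text{for all }a\neq q,
\]
where $c=(2/(\eps\delta))^{O(1/\eps^2)}$ is a constant.
\end{theorem}

\paragraph{Techniques.} The dual objective of minimum-cost flow is submodular, and in undirected graphs it is also invariant under reflection. This lets us uncross potentials (Section~\ref{sec:barriers}). We then treat cuts according to how many terminals they enclose. A balanced cut splits the graph in two. Cuts of intermediate size are computed one by one and packed by region growing. Tiny cuts are found in bulk, and the single-source algorithm certifies that they are nearly minimum. Only tiny cuts lose flow value when we lift, and any branch of the recursion meets only $O(1/\eps)$ of them.

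\section{Applications of Our Work}

Below, $\cost_\lambda(a,b)$ is the minimum cost of a feasible $a$--$b$ flow of value $\lambda$, with lengths as costs.

\paragraph{Application 1: All-Pairs Minimum-Cost Flow.} In $O(m^{1+\eps})$ expected time we can build a structure of size $n\poly(\log n)$ that answers any query $(a,b,\lambda)$ in $\poly(\log n)$ time with a number $Y$ satisfying
\[
\cost_{(1-2\delta)\lambda}(a,b)\le Y\le\poly(\log n)\cdot\cost_\lambda(a,b).
\]
Build the trees for every power of two $h$, up to the first that exceeds the total edge length. Return $Y=sh\lambda$ for the smallest $h$ whose estimate is at least $(1-2\delta)\lambda$, or $\infty$ if there is none. The first inequality is immediate. By Lemma~\ref{lem:cost}, every $h\ge\cost_\lambda(a,b)/(\delta\lambda)$ has $\flow_h(a,b)\ge(1-\delta)\lambda$, which gives the second.

\paragraph{Application 2: Labels.} Each of our trees encodes $O(\log n)$ nested partitions, and $T_i(a,b)$ depends only on the last one in which $a$ and $b$ share a class. Storing class names gives labels of $O(\log^3 n)$ bits. The estimate for a pair can be read from its two labels alone.

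\paragraph{Application 3: Length-Constrained Edge Connectivity.} Let $\Lambda_h=\min_{a\neq b}\flow_h(a,b)$, and let $v=\min_a v_a$ in Theorem~\ref{thm:ss}. Then $v\ge(1-\delta)\Lambda_h$. By Lemma~\ref{lem:cost}, every pair has $\cost_v\le 2chv$, so $\Lambda_{2ch/\delta}\ge(1-\delta)v$. This approximates $\Lambda_h$ with constant length slack in close-to-linear time.

\section{Additional Related Work}

\subsection{Gomory--Hu Trees}
The closest work to ours is that of Li and Panigrahi \cite{LP21}, who compute approximate classic Gomory--Hu trees with polylogarithmically many maximum flows. We borrow their plan of first solving a threshold problem by sampling and isolating, and their idea of tolerating inexact cuts only in subproblems that shrink quickly. The isolating cuts lemma is due to \cite{LP20,AKT21}, and Chekuri and Quanrud \cite{CQ21} extended it to symmetric bisubmodular functions. Exact classic trees can be computed in almost-linear time \cite{ALPS23}.

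\subsection{Flows with Lengths}
Length-bounded flows and cuts were studied in \cite{BEH10}, and moving cuts were introduced in \cite{HWZ20}. The algorithms of \cite{HHS23,HHT24} approximate $\flow_h$ with no length slack for one pair, or for a batch of mutually distant pairs, in $m\poly(h,\log n)$ time. See \cite{BHHT25} for recent bounds on length-constrained expander decompositions.

Suurballe and Tarjan \cite{ST84} find shortest pairs of disjoint paths from one source to all sinks in near-linear time, and Bil\`o et al.\ \cite{BDG22} handle $p$ paths in $O(pnm)$ time. The cost of $p$ disjoint paths was used as a metric in \cite{GGV10}. Submodularity of the minimum-cost flow dual is a basic example of L-convexity \cite{Mur03}. Our region growing with doubly exponential sizes follows Seymour \cite{Sey95}.

\section{Notation and Conventions}

\paragraph{Graphs.} Graphs are undirected and may have parallel edges. Edge $e$ has capacity $u_e$ and length $\ell_e$, both positive integers bounded by $\poly(n)$. We may therefore assume $h\le\poly(n)$. The letters $n$ and $m$ always refer to the input graph, which has no isolated vertices. Every graph in our recursion has at most $n$ vertices. We write $V$ for the vertex set of the graph at hand and $m'$ for its number of vertices plus edges. The set of edges with exactly one endpoint in $X$ is $\partial X$.

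\paragraph{Flows.} A flow $f$ assigns nonnegative values to simple paths, and $f(e)$ is the total on paths through $e$. All our flows are feasible, meaning $f(e)\le u_e$. The value $\val(f)$ is the total over all paths, and $\cost(f)=\sum_e\ell_ef(e)$. A flow is \emph{$h$-length} if all its paths have length at most $h$. We set $\cost_\mu(a,b)=\infty$ if no flow of value $\mu$ exists, and we set $\flow_h(a,a)=\infty$ and $\cost_\mu(a,a)=0$. Paths appear only in the analysis. The algorithms store just the numbers $f(e)$ and $\val(f)$.

\paragraph{Asymptotics.} Logarithms are base two. Outside exponents, $O(\cdot)$ may hide constants depending on $\eps$ and $\delta$, and $n$ is assumed large in terms of them. ``With high probability'' means with probability $1-n^{-C}$ for any desired constant $C$.

\section{Preliminaries}

\subsection{Flow Costs}

\begin{lemma}\label{lem:cost}
For all vertices $a,b,q$ and all $\mu,D>0$:
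\begin{enumerate}
\item $\flow_D(a,b)\ge\mu-\cost_\mu(a,b)/D$, and if $\flow_D(a,b)\ge\mu$ then $\cost_\mu(a,b)\le\mu D$;
\item $\cost_\mu(a,b)\le\cost_\mu(a,q)+\cost_\mu(q,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Paths longer than $D$ carry at most $\cost(f)/D$ units of a flow $f$, and a $D$-length flow of value $\mu$ costs at most $\mu D$. For the second part, take optimal flows $f$ and $g$ for the right side and let $w_e=\max(f(e),g(e))$. Every $a$--$b$ cut separates $q$ from $a$ or from $b$, so it has $w$-capacity at least $\mu$. Hence there is an $a$--$b$ flow of value $\mu$ within the capacities $w$. Its cost is at most $\sum_e\ell_ew_e$.
\end{proof}

\subsection{Potentials and Moving Cuts}

For $\pi:V\to\mathbb R$ and an edge $e=\{y,z\}$, let $\pi(e)=|\pi(y)-\pi(z)|$. The edge is \emph{steep} if $\pi(e)>\ell_e$. The \emph{penalty} of $\pi$ is
\[
\pen(\pi)=\sum_e u_e\max(\pi(e)-\ell_e,0).
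\]
Up to scaling, this is the size of the moving cut that makes $\pi$ $1$-Lipschitz. Each term is an even convex function of $\pi(y)-\pi(z)$. So, writing $\wedge$ and $\vee$ for pointwise minimum and maximum,
\begin{equation}\label{eq:submod}
\pen(\pi\wedge\psi)+\pen(\pi\vee\psi)\le\pen(\pi)+\pen(\psi),\qquad \pen(t-\pi)=\pen(\pi)\quad(t\in\mathbb R).
\end{equation}

Let $A,Z$ be disjoint nonempty vertex sets and let $H\le\poly(n)$ be a positive integer. An \emph{$(A,Z,H)$-potential} is a function $\pi:V\to[0,H]$ equal to $H$ on $A$ and to $0$ on $Z$. It is \emph{optimal} if its penalty is minimum. An \emph{optimal $(A,Z,H)$-flow} is a flow from $A$ to $Z$ that maximizes $H\val(f)-\cost(f)$. We omit braces around single vertices.

\begin{lemma}\label{lem:dual}
Let $f$ and $\pi$ be an optimal $(A,Z,H)$-flow and potential. Then $f$ saturates every steep edge, and along each path of $f$ the potential drops by at least $\ell_e$ on every edge $e$. In particular $f$ is $H$-length. There is a pointwise least optimal potential. It can be computed, together with an integral optimal flow, in $m'n^{o(1)}$ expected time.
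\end{lemma}
\begin{proof}
The dual of the flow problem minimizes $\sum_eu_ey_e$ over $y\ge0$ such that $A$ and $Z$ are at distance at least $H$ under the lengths $\ell+y$. A potential gives the solution $y_e=\max(\pi(e)-\ell_e,0)$. Conversely, the distance to $Z$ under $\ell+y$, truncated at $H$, is a potential of penalty at most $\sum_eu_ey_e$. The claims about $f$ now follow from complementary slackness. By \eqref{eq:submod}, the optimal potentials form a compact set closed under $\wedge$, so there is a least one.

Adding a return arc of cost $-H$ makes the flow problem a minimum-cost circulation problem. With polynomially bounded integer data, this can be solved exactly in almost-linear time \cite{CKL22,BCK23}. Given the flow, the optimal potentials are the solutions of a system of difference constraints. The least solution comes from one shortest-path computation with negative integer weights, which takes near-linear expected time \cite{BNW22}.
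\end{proof}

\subsection{Low-Diameter Decompositions}

\begin{theorem}[\cite{Bar96,MPX13}]\label{thm:ldd}
Given an unweighted $n$-vertex graph and $\beta\in(0,1/2)$, one can sample in near-linear time a partition of its vertices such that each edge is cut with probability at most $\beta$ and, with high probability, any two vertices in the same part are within distance $O(\log n/\beta)$.
\end{theorem}

\section{Barriers and the Uncrossing of Potentials}\label{sec:barriers}

We first define the objects that replace cuts. For a function $\pi$, write $X_\theta=\{v:\pi(v)>\theta\}$.

\begin{definition}[Barrier]
A function $\pi:V\to[0,r]$ is a \emph{$(\mu,r)$-barrier} if, for every $\theta\in[0,r)$, the steep edges in $\partial X_\theta$ have total capacity at most $\mu$. Its \emph{height} is $r$, its \emph{core} is $\{\pi=r\}$ and its \emph{support} is $\{\pi>0\}$. It \emph{avoids} the vertices outside its support.
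\end{definition}

\begin{definition}[Piece]
A \emph{piece} of height $r$ with \emph{center} $a$ consists of a function $\pi:V\to[0,r]$ with $\pi(a)=r$ and a flow $f$ from $a$ to $\{\pi=0\}$, such that $\pi$ never increases along a path of $f$ and $f$ saturates every steep edge. Its value and cost are those of $f$.
\end{definition}

Each path of a piece crosses each $\partial X_\theta$ exactly once, so a piece is a $(\val(f),r)$-barrier. By Lemma~\ref{lem:dual}, an optimal $(a,Z,H)$-potential and flow form a piece. When the potential is the least one, we call this an \emph{optimal $(a,Z,H)$-piece}.

For $0\le\alpha<\beta\le r$, the \emph{slice} $[\alpha,\beta]$ of $\pi$ is the function $\min(\max(\pi-\alpha,0),\beta-\alpha)$. Slicing creates no new steep edges. So a slice of a $(\mu,r)$-barrier is a $(\mu,\beta-\alpha)$-barrier, and a slice of a piece is a piece with the same flow.

We will use the following observation several times:
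\begin{equation}\label{eq:flat}
\text{if $e$ is not steep, then the set of $\theta$ with $e\in\partial X_\theta$ has measure at most $\ell_e$.}
\end{equation}

\begin{lemma}[Barriers Block Cheap Flows]\label{lem:block}
A flow $g$ from the core of a $(\mu,r)$-barrier to vertices that it avoids has $\val(g)\le\mu+\cost(g)/r$.
\end{lemma}
\begin{proof}
For every $\theta\in[0,r)$, each path of $g$ uses an edge of $\partial X_\theta$, and the steep ones carry at most $\mu$. Average over $\theta$ and apply \eqref{eq:flat}.
\end{proof}

The next lemma replaces the nesting and disjointness of classic minimum cuts.

\begin{lemma}[Uncrossing]\label{lem:uncross}
Let $\pi$ be the least optimal $(a,Z,H)$-potential.
\begin{enumerate}
\item If $\psi$ is an optimal $(A,Z',H)$-potential with $a\in A$ and $Z'\subseteq Z$, then $\pi\le\psi$.
\item If $\psi$ is an optimal $(b,Z',H)$-potential, for any $b$ and $Z'$, then $\pi+\psi\le H+\max(\pi(b),\psi(a))$ at every vertex.
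\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, $\pi\wedge\psi$ is an $(a,Z,H)$-potential and $\pi\vee\psi$ is an $(A,Z',H)$-potential. By \eqref{eq:submod} both are optimal, so $\pi\le\pi\wedge\psi$.

For the second, let $t=H+\max(\pi(b),\psi(a))$, and set $\pi'=\pi\wedge(t-\psi)$ and $\psi'=\psi\wedge(t-\pi)$. By the choice of $t$, these are an $(a,Z,H)$-potential and a $(b,Z',H)$-potential. Since $\psi'=t-(\pi\vee(t-\psi))$, \eqref{eq:submod} gives $\pen(\pi')+\pen(\psi')\le\pen(\pi)+\pen(\psi)$. So $\pi'$ is optimal, and $\pi\le\pi'\le t-\psi$.
\end{proof}

\section{Trimmed Contraction Preserves Short Flows}\label{sec:contract}

Say that a flow \emph{leaves $X$ once} if each of its paths starts in $X$ and uses exactly one edge of $\partial X$. The flow of a piece leaves every $X_\theta$ once, and its reverse leaves $V\setminus X_\theta$ once.

\begin{definition}[Trimmed Contraction]
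Let $f$ leave $X\subsetneq V$ once. The graph $G(X,f)$ is obtained by merging $V\setminus X$ into one new vertex and giving each $e\in\partial X$ capacity $f(e)$. Lengths are unchanged. Loops and edges of capacity zero are deleted.
\end{definition}

\subsection{Short Flows Survive}

\begin{lemma}\label{lem:survive}
Let $(\pi,f)$ be a piece of height $r$, let $\theta$ be uniform in $[0,r)$, and let $F$ be an $h$-length $a$--$b$ flow. Obtain $F'$ from $F$ by discarding every path that uses a non-steep edge of $\partial X_\theta$. Then
\[
\mathbb E[\val(F)-\val(F')]\le\val(F)\cdot h/r.
\]
If $\val(F')>\val(f)$, then $a$ and $b$ are on the same side of $\partial X_\theta$, and the trimmed contraction that keeps this side has an $h$-length $a$--$b$ flow of value $\val(F')$.
\end{lemma}
\begin{proof}
By \eqref{eq:flat}, each path is discarded with probability at most $h/r$. The flow $F'$ crosses $\partial X_\theta$ only on steep edges, whose total capacity is at most $\val(f)$. So if its value is larger, $a$ and $b$ are on the same side. Steep edges are saturated by $f$ and therefore keep their capacity. Thus the paths of $F'$ become walks of length at most $h$ that respect the new capacities, and we shorten these to simple paths.
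\end{proof}

\subsection{Flows Lift at Additive Cost}

To undo a contraction, we need to know that the boundary edges are in fact connected to each other through the contracted side.

\begin{definition}[Anchor]
An \emph{anchor} for $(X,f)$ is a flow $g$ from a single vertex of $X$ to a single vertex outside $X$ that leaves $X$ once and has $g(e)\le f(e)$ for all $e\in\partial X$. Its \emph{defect} is $\val(f)-\val(g)$.
\end{definition}

If $f$ has a single source and a single sink, it is its own anchor, with defect zero.

\begin{lemma}\label{lem:lift}
Let $g$ be an anchor for $(X,f)$ with defect $\kappa$, and let $F$ be a flow in $G(X,f)$ between $a,b\in X$. Then $G$ has an $a$--$b$ flow of value at least $\val(F)-\kappa$ and cost at most $\cost(F)+\cost(g)$.
\end{lemma}
\begin{proof}
Let $w_e=\max(F(e),g(e))$ for edges inside $X$, and let $w_e=g(e)$ for all other edges. Then $w\le u$ and $\sum_e\ell_ew_e\le\cost(F)+\cost(g)$. It suffices to show that $w(\partial Y)\ge\val(F)-\kappa$ for every set $Y$ separating $a$ from $b$.

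By complementing $Y$, assume that it does not contain the sink of $g$. Then $X\cup Y$ separates the ends of $g$, so $w(\partial(X\cup Y))\ge\val(g)=w(\partial X)$. Submodularity of cuts now gives $w(\partial Y)\ge w(\partial(X\cap Y))$.

The set $X\cap Y$ separates $a$ from $b$ in $G(X,f)$, so $F$ puts at least $\val(F)$ on its boundary. We have $w_e\ge F(e)$ inside $X$. On $\partial X$ we have $F(e)-w_e\le f(e)-g(e)$, and the right sides are nonnegative and sum to $\kappa$. Hence $w(\partial(X\cap Y))\ge\val(F)-\kappa$.
\end{proof}

The pieces that we find in bulk have flows with many sinks. The next lemma anchors them. It needs only the existence of a cheap flow to one vertex, so we never have to compute that flow.

\begin{lemma}\label{lem:anchor}
Let $(\pi,f)$ be a piece of height $2r$ with center $a$ that avoids $q$, and let $g_0$ be any $a$--$q$ flow. For every $\theta\in[r,2r)$, the pair $(X_\theta,f)$ has an anchor of value at least $\val(g_0)-\cost(g_0)/r$ and cost at most $\cost(f)+\cost(g_0)$.
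\end{lemma}
\begin{proof}
By \eqref{eq:flat}, there is $\theta'\in[0,r)$ such that $g_0$ puts at most $\cost(g_0)/r$ on the non-steep edges of $\partial X_{\theta'}$. Discard the paths of $g_0$ that use these edges. Cut each remaining path at its last edge $e$ in $\partial X_{\theta'}$, and keep the part after $e$.

Each such $e$ is steep, so the amount cut at $e$ is at most $u_e=f(e)$. We can therefore complete the kept parts with initial segments of paths of $f$ that end with $e$. The result is an $a$--$q$ flow $g$. It is bounded by $f$ on edges with an endpoint in $X_{\theta'}$ and by $g_0$ on all other edges. So it is feasible and has the claimed value and cost. Its paths follow $f$ until they leave $X_{\theta'}\supseteq X_\theta$ and never return, so $g$ is an anchor for $(X_\theta,f)$.
\end{proof}

\section{Algorithm: Single-Source Flows from Isolating Pieces}

\subsection{Isolating Pieces}

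\begin{lemma}[Length-Constrained Isolating Cuts]\label{lem:iso}
Let $S$ be a set of at least two vertices, and let $r\ge1$ and $C\ge2$ be integers. In $m'n^{o(1)}$ expected time one can compute pieces of height $r$ with disjoint supports, one centered at each $a\in S$, whose flows are $r$-length. If $a$ is in the core of a $(\mu,2C^2r)$-barrier that avoids $S\setminus\{a\}$, then its piece has value at most $\mu(1-1/C)^{-2}$.
\end{lemma}
\begin{proof}
Let $H=2Cr$. Number $S$ in binary from zero. Each of the $\lceil\log|S|\rceil$ bits splits $S$ into nonempty sets $A$ and $Z$. For each bit, compute an optimal $(A,Z,H)$-potential $\psi$. Then $H-\psi$ is an optimal $(Z,A,H)$-potential. For $a\in S$, take for each bit the one of these two that equals $H$ at $a$, and let $W_a$ be the set where all of them exceed $H/2$.

We have $a\in W_a$. The sets $W_a$ are disjoint, because any two members of $S$ differ in some bit. Output an optimal $(a,V\setminus W_a,r)$-piece for each $a$. This involves only edges that touch $W_a$, so these problems have total size $O(m')$.

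Now suppose $a$ has a barrier as in the statement. Consider an optimal $(a,S\setminus\{a\},H)$-piece, of value $v$ say. Lemma~\ref{lem:block} gives $v\le\mu+v/C$. By Lemma~\ref{lem:uncross}(1), its slice $[Cr,2Cr]$ has support in $W_a$. This slice is a $(v,Cr)$-barrier. By Lemma~\ref{lem:block} again, the value $v'$ of the output piece satisfies $v'\le v+v'/C$.
\end{proof}

\subsection{Covering Many Terminals by Sampling}

The piece found around a sampled vertex may be much smaller than the barrier we had in mind. We deal with this by considering the smallest scale at which each vertex has a barrier.

\begin{lemma}[Sampling]\label{lem:sample}
Fix an integer $k\ge2$ and $\gamma\in(0,1)$, and let $K=n^{1/k}$. There is an integer $\rho=(k/\gamma)^{O(k)}$ and an algorithm as follows. It takes a vertex $q$, a set $U\subseteq V\setminus\{q\}$, an integer $r\ge1$, and numbers $\mu\geq0$ and $1\le\sigma<n$. In $m'n^{o(1)}$ expected time it outputs pieces of height $r$ and value at most $(1+\gamma)\mu$. They have disjoint supports, centers in $U$ and $\rho r$-length flows, and they avoid $q$.

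Suppose each vertex of a set $T\subseteq U$ is in the core of a $(\mu,\rho r)$-barrier that avoids $q$ and has at most $\sigma$ vertices of $U$ in its support. Then
\[
\mathbb E\Big[\sum_{\text{output pieces centered in }T}\min\big(\sigma,|\core\cap U|\big)\Big]\ge\frac{|T|}{4k^2K}.
\]
\end{lemma}
\begin{proof}
Choose an integer $C=O(k/\gamma)$ with $(1-1/C)^{-2k}\le1+\gamma$, and let $\rho=(4C^2)^k$. For $0\le i\le k$ put
\[
\sigma_i=\sigma/K^i,\qquad r_i=(4C^2)^{k-i}r,\qquad\mu_i=\mu(1-1/C)^{-2i}.
\]
Pick $i\in\{0,\dots,k-1\}$ uniformly. If $\sigma_i<1$, output nothing. Otherwise sample each vertex of $U$ independently with probability $p=1/(2\sigma_i)$. If the sample is nonempty, apply Lemma~\ref{lem:iso} with height $2r_{i+1}$ to the sample together with $q$. For each sampled vertex whose piece has value at most $(1+\gamma)\mu$, output the slice $[0,r]$ of that piece.

Let $T_i$ be the set of vertices of $T$ that are in the core of a $(\mu_i,r_i)$-barrier that avoids $q$ and has at most $\sigma_i$ vertices of $U$ in its support. Then $T_0=T$, and $T_k=\emptyset$ because $\sigma_k<1$. So $|T_i\setminus T_{i+1}|\ge|T|/k$ for some $i$. With probability $1/k$ we pick this $i$, and we condition on that.

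Let $a\in T_i\setminus T_{i+1}$. With probability at least $p/2$, it is the only sampled vertex in the support of its barrier. Since $r_i=2C^2\cdot2r_{i+1}$, its piece then has value at most $\mu_{i+1}$. The slice $[r_{i+1},2r_{i+1}]$ of this piece is a $(\mu_{i+1},r_{i+1})$-barrier that avoids $q$ and has $a$ in its core. As $a\notin T_{i+1}$, its support contains more than $\sigma_{i+1}$ vertices of $U$. All of them lie in the core of the output slice. The expectation is therefore at least
\[
\frac1k\cdot\frac{|T|}k\cdot\frac p2\cdot\sigma_{i+1}=\frac{|T|}{4k^2K}.\qedhere
\]
\end{proof}

\subsection{The Threshold Test}

\begin{lemma}[Threshold Test]\label{lem:test}
Fix $k\ge2$ and $\gamma\in(0,1)$. There is an integer $c=(k/\gamma)^{O(k^2)}$ and an algorithm $\Test(q,\mu,D)$, for $\mu>0$ and integers $D\ge1$, that runs in $m'n^{2/k+o(1)}$ expected time and accepts a set of vertices such that:
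\begin{enumerate}
\item every $a$ with $\cost_\mu(a,q)\le\mu D$ is accepted;
\item with high probability, every accepted $a$ has $\flow_{cD}(a,q)\ge(1-\gamma)\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:sample} with accuracy $\gamma'=\gamma/(4k)$, and let $\rho$ be its constant. Let $c=\rho^k\lceil3/\gamma\rceil$. For $0\le j\le k$ put
\[
\mu_j=(1+\gamma')^j(1-\gamma)\mu\le(1-\gamma/2)\mu,\qquad r_j=cD/\rho^{j}\ge3D/\gamma.
\]
Start with $U=V\setminus\{q\}$ and perform $O(K^2\log n)$ rounds. In each round, pick $j\in\{0,\dots,k-1\}$ uniformly, run Lemma~\ref{lem:sample} with $\mu_j$, $r_{j+1}$ and $\sigma=n-1$, and delete the cores of the output pieces from $U$. At the end, accept $U\cup\{q\}$.

A deleted vertex is in the core of a barrier that avoids $q$, with value at most $(1-\gamma/2)\mu$ and height at least $3D/\gamma$. By Lemma~\ref{lem:block}, a flow from it to $q$ of cost at most $\mu D$ has value at most $(1-\gamma/2+\gamma/3)\mu<\mu$. This proves the first claim.

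For the second, let $T_j$ be the set of vertices of the current $U$ that are in the core of a $(\mu_j,r_j)$-barrier avoiding $q$. Then $T_0\subseteq\dots\subseteq T_k$ and $|T_k|<K^k$. While $T_0\neq\emptyset$, some $j$ therefore has $|T_{j+1}|\le K|T_j|$. If a round picks this $j$, then all vertices it deletes are in $T_{j+1}$, and their expected number is at least $|T_{j+1}|/(4k^2K^2)$. So each round multiplies the expectation of the integer $\prod_j|T_j|\le n^{k+1}$ by at most $1-1/(4k^3K^2)$.

With high probability this product ends at zero, and then $T_0=\emptyset$. For every remaining $a$, an optimal $(a,q,cD)$-piece must then have value greater than $\mu_0=(1-\gamma)\mu$. Its flow is $cD$-length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Take $k=\lceil3/\eps\rceil$ and $\gamma=\delta/2$. Each $\flow_h(a,q)$ is zero or lies between $1$ and $\poly(n)$. Run $\Test(q,\mu,h)$ for all powers $\mu$ of $1+\gamma$ in this range. Let $v_a=(1-\gamma)\mu$ for the largest $\mu$ at which $a$ is accepted, and let $v_a=0$ if there is none. The bounds follow from Lemma~\ref{lem:test}, since $(1-\gamma)/(1+\gamma)\ge1-\delta$.
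\end{proof}

\section{Algorithm: Pivots, Splits and Packings}\label{sec:step}

We now give one step of the all-pairs algorithm. Fix $h$ and a target flow value $\lambda\ge1$, and assume $\eps,\delta\le1/10$.

\paragraph{Parameters.} Let
\[
R=n^\eps,\qquad k=\lceil2/\eps^2\rceil,\qquad J=\lceil5/(\eps\delta)\rceil,\qquad\gamma=1/J,\qquad\mu^*=(1-2\delta)\lambda.
\]
Then $K=n^{1/k}\le R^{\eps/2}$. We use Lemmas~\ref{lem:sample} and~\ref{lem:test} with these $k$ and $\gamma$, and write $\rho$ and $c$ for their respective constants. Let $L$ be the smallest power of two with $L^{\eps/2}\ge\log^3n$. Put $\Delta=\lceil L\ln n\rceil$ and $I=\lceil\log_{1+\eps/2}\log n\rceil$. Our length scales are
\[
H_0=\lceil2\Delta/\delta\rceil\, h,\qquad H_j=2\rho cJ\cdot4^{I+1}\cdot H_{j-1}\quad(1\le j\le J).
\]
Both $\Delta$ and $4^I$ are $(\log n)^{O(1/\eps)}$, so $H_J=h(\log n)^{O(1/(\eps^2\delta))}$.

Call a piece \emph{admissible} if its height is at least $H_0$ and its value is less than $(1-\delta)\lambda$. Call it \emph{$\kappa$-anchored} if every one of its pairs $(X_\theta,f)$ has an anchor of defect at most $\kappa$ and cost at most $\lambda H_J$. An admissible slice of an optimal $(a,q,H_j)$-piece is $0$-anchored, since its flow is its own anchor. We say that a call to $\Test$ \emph{errs} if its second guarantee fails.

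\begin{lemma}\label{lem:step}
Given a graph and a set $U$ of $N\ge1$ terminals, one can find one of the following in $m'R^3n^{o(1)}$ expected time.
\begin{itemize}
\item \textbf{Pivot:} a terminal $q$ and a run of $\Test(q,\mu^*,H_J)$ that accepts at least $N/R^2$ terminals.
\item \textbf{Split:} an admissible slice of an optimal $(a,q,H_j)$-piece, for some $a$, $q$ and $j$, with at least $N/L$ terminals in its core and at least $N/L$ terminals outside its support.
\item \textbf{Packing:} a number $x\in[L,R^2]$ and admissible pieces with disjoint supports. Each support contains at most $N/x$ terminals, and the cores contain at least $2N/(\eps x^\eps)$ terminals in total. Either all pieces are $0$-anchored, or $x=R$ and, unless a test errs, all are $\eps\delta\lambda$-anchored.
\end{itemize}
\end{lemma}
\begin{proof}
If $N\le R^2$, any terminal is a pivot, because the test accepts $q$ itself. So assume $N>R^2$.

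\paragraph{Types of Pairs.} We assign types to ordered pairs $(a,q)$ of terminals. The pair is \emph{near} if $\flow_{H_J}(a,q)\ge\mu^*$, which includes the case $a=q$. Otherwise, let $j\ge1$ be the smallest index with
\begin{equation}\label{eq:stable}
\flow_{H_j}(a,q)\le\flow_{H_{j-1}}(a,q)+\lambda/J.
\end{equation}
Such a $j\le J$ exists, and it is the same for $(q,a)$. Let $\pi_{aq}$ be the least optimal $(a,q,H_j)$-potential. For $0\le i\le I$ define
\[
r_i=H_j/4^{i+1},\qquad B_i=\{v\in U:\pi_{aq}(v)>H_j-r_i\},\qquad x_i=N/|B_i|.
\]
Thus $1\le x_0\le\dots\le x_I\le n$. The remaining types are as follows.
\begin{itemize}
\item \emph{Balanced, with parameter $j$:} $x_0\le L$ holds for both $(a,q)$ and $(q,a)$.
\item \emph{Medium, with parameters $(j,i,x)$:} $x_0>L$ and $x_I<R^2$. Here $i<I$ is the first index with $x_{i+1}\le x_i^{1+\eps/2}$. It exists because otherwise $x_I>x_0^{\log n}\ge n$. The number $x$ is the power of two with $x\le x_i<2x$, so $L\le x\le R^2$.
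\item \emph{Tiny, with parameters $(j,\omega)$:} $x_0>L$ and $x_I\ge R^2$. Here $\omega$ is $\flow_{H_{j-1}}(a,q)$ rounded down to a multiple of $\lambda/J$.
\end{itemize}
At least one of $(a,q)$ and $(q,a)$ has a type. So a uniformly random $q$ has, with probability at least $1/3$, at least $N/4$ terminals $a$ for which $(a,q)$ has a type. Counting parameters, there are $O(\log n\log\log n)$ types. For such a $q$, some type is therefore shared by a set $T$ of at least $N/\log^2n$ terminals $a$.

The algorithm makes repeated attempts. Each attempt picks $q$ and a type uniformly at random, runs the matching procedure below, and checks the required values and terminal counts. We analyze an attempt whose choices give $|T|\ge N/\log^2n$. If $(a,q)$ is not near, an optimal $(a,q,H_j)$-flow has value at most $\flow_{H_j}(a,q)<\mu^*$.

\paragraph{Near.} Run $\Test(q,\mu^*,H_J)$. It accepts all of $T$, so $q$ is a pivot.

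\paragraph{Balanced.} Pick a random terminal $a\neq q$ and compute the slice $[H_j/4,3H_j/4]$ of an optimal $(a,q,H_j)$-piece. With probability at least $1/\log^2n$ we have $a\in T$. The core then contains the set $B_0$ of $(a,q)$. Lemma~\ref{lem:uncross}(2) gives $\pi_{aq}+\pi_{qa}\le H_j$, so the support misses the set $B_0$ of $(q,a)$. This is a split.

\paragraph{Medium.} Sample each terminal other than $q$ with probability $p=x/(2N)$. For each sampled $a$, compute an optimal $(a,q,H_j)$-piece and its set $B_i$. Keep $a$ if the value is less than $\mu^*$, $|B_i|\le N/x$, and $B_i$ contains no other sampled terminal. For each kept $a$, output the slice $[H_j-r_i/2,\,H_j-r_i/4]$.

These slices are admissible and $0$-anchored, and each has at most $N/x$ terminals in its support. By Lemma~\ref{lem:uncross}(2), the potentials of two kept terminals sum to at most $2H_j-r_i$ at every vertex. So the supports are disjoint.

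Each $a\in T$ is kept with probability at least $p/2$. Its core then contains $B_{i+1}$, which has at least $N/(2x)^{1+\eps/2}$ terminals. The expected number of terminals in cores is therefore at least
\[
|T|\cdot\frac{x}{4N}\cdot\frac N{(2x)^{1+\eps/2}}\ \ge\ \frac N{16\,x^{\eps/2}\log^2n}\ \ge\ \frac{4N}{\eps x^\eps},
\]
where the last step uses $x^{\eps/2}\ge\log^3n$.

\paragraph{Tiny.} Let $r=cJH_{j-1}$, so that $r_I=\rho\cdot2r$. Let $\mu=\omega+2\lambda/J$, which is at most $\lambda$. Apply Lemma~\ref{lem:sample} to $U\setminus\{q\}$ with this $\mu$, height $2r$ and $\sigma=N/R^2$. Discard the pieces with more than $N/R$ terminals in their support. If $\omega>0$, also discard those whose center is rejected by $\Test(q,\omega,H_{j-1})$. Output the slice $[r,2r]$ of each remaining piece, and set $x=R$.

Each piece has value at most $(1+\gamma)\mu\le\omega+3\lambda/J$. As $\omega<\mu^*$ and $3/J\le\delta$, it is admissible. Unless the test errs, its center has a flow $g_0$ to $q$ with
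\[
\val(g_0)=(1-\gamma)\omega\ge\omega-\lambda/J,\qquad\cost(g_0)\le\lambda cH_{j-1}=r\lambda/J.
\]
If $\omega=0$, this is the zero flow. Lemma~\ref{lem:anchor} gives anchors of defect at most $5\lambda/J\le\eps\delta\lambda$ and cost at most $\lambda(r_I+cH_{j-1})\le\lambda H_J$.

For $a\in T$, the slice $[H_j-r_I,H_j]$ of $\pi_{aq}$ is a $(\mu,r_I)$-barrier by \eqref{eq:stable}. It avoids $q$ and has at most $\sigma$ terminals in its support. So the expectation bound of Lemma~\ref{lem:sample} applies to $T$. The test rejects no vertex of $T$. Fewer than $R$ pieces are discarded for their size, and each contributes at most $\sigma$ to the sum in that lemma. The expected number of terminals in the output cores is therefore at least
\[
\frac N{4k^2K\log^2n}-\frac NR\ \ge\ \frac{4N}{\eps R^\eps}.
\]

\paragraph{Runtime Analysis.} In the last two cases, the number of terminals in cores is at most $N$ and has expectation at least twice the required amount. It thus reaches that amount with probability at least $2/(\eps x^\eps)\ge1/R$. Overall, an attempt succeeds with probability $\Omega(1/(R\log^2n))$. It computes $O(R^2)$ optimal pieces in expectation and calls each of Lemmas~\ref{lem:sample} and~\ref{lem:test} at most once. So it takes $m'R^2n^{o(1)}$ expected time.
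\end{proof}

\section{Algorithm: Trees from Trimmed Contractions}

\subsection{Linking Pairs for One Flow Value}

We keep the parameters of Section~\ref{sec:step}. In this subsection all lengths are powers of two. After each contraction we merge parallel edges of equal length and add their capacities, which changes no flow value or cost.

The procedure $\Link(G,U)$ outputs pairs of vertices, called \emph{links}. The first call has $U=V$. If $U=\emptyset$, it does nothing. Otherwise it applies Lemma~\ref{lem:step} and proceeds as follows.
\begin{itemize}
\item \textbf{Pivot $q$.} Let $U'$ be the set of accepted terminals. Run $\Test(q,(1-\gamma)\mu^*,cH_J+h)$ and link $q$ to every terminal that this second test accepts. Call $\Link(G,U\setminus U')$.
\item \textbf{Split $(\pi,f)$.} Draw a uniform level $\theta$ and let $X=X_\theta$. Call $\Link(G(X,f),U\cap X)$ and $\Link(G(V\setminus X,\bar f),U\setminus X)$, where $\bar f$ is the reverse of $f$.
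\item \textbf{Packing.} For each piece $(\pi,f)$, draw a uniform level $\theta$ and call $\Link(G(X_\theta,f),U\cap X_\theta)$. Also call $\Link(G,U\setminus U')$, where $U'$ is the union of the cores.
\end{itemize}
The last call uses the uncontracted graph. This is what keeps the number of contracted vertices small.

\begin{lemma}\label{lem:link}
$\Link$ runs in $mR^6n^{o(1)}$ expected time. Let $D=c(cH_J+h)+\Delta H_J$.
\begin{enumerate}
\item Unless a test errs, every link $(a,q)$ has $\cost_{(1-5\delta)\lambda}(a,q)\le\lambda D$ in the input graph.
\item If $\flow_h(a,b)\ge\lambda$, then with probability at least $1/2$, either a test errs or $a$ and $b$ are linked to a common pivot.
\end{enumerate}
\end{lemma}
\begin{proof}
Each contraction multiplies the number of terminals by at most $1-1/L$. So any branch of the recursion has at most $\Delta$ contractions. A contraction by a piece that is not $0$-anchored divides the number of terminals by at least $R$, so a branch has at most $1/\eps$ of those.

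\paragraph{Runtime Analysis.} Fix a vertex $v$ of the input graph, and consider a call with $N$ terminals. We claim that at most $AN^\eps$ calls with nonempty terminal sets in its subtree have $v$ in their graph, where $A=R^2/\eps$. We use induction on $N$ and the inequality $(1-y)^\eps\le1-\eps y$.

After a pivot or a split, $v$ lies in at most one child. That child has at most $(1-1/R^2)N$ terminals, so the count is at most $1+AN^\eps(1-\eps/R^2)\le AN^\eps$. After a packing, $v$ lies in at most one contracted child and in the uncontracted one. The count is then at most
\[
1+AN^\eps x^{-\eps}+AN^\eps(1-2x^{-\eps})\le AN^\eps.
\]
So each input vertex appears in $O(R^3)$ calls.

Its number of incident edges never grows. A graph in the recursion has at most $\Delta$ contracted vertices and $O(\Delta^2\log n)$ edges between them. So the total size of all graphs is $mR^3\poly(\log n)$. Lemma~\ref{lem:step} gives the time bound.

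\paragraph{Correctness Analysis: Links Are Cheap.} In the graph where a link is made, its ends are joined by a flow of value $(1-\gamma)^2\mu^*\ge(1-4\delta)\lambda$ and cost at most $\lambda c(cH_J+h)$. Apply Lemma~\ref{lem:lift} to each contraction between that graph and the input. Each of the at most $\Delta$ contractions adds at most $\lambda H_J$ to the cost. At most $1/\eps$ of them lower the value, each by at most $\eps\delta\lambda$. This proves the first claim.

\paragraph{Correctness Analysis: Well-Connected Pairs Are Linked.} Fix an $h$-length $a$--$b$ flow of value $\lambda$. We follow it down the recursion, through calls in which both $a$ and $b$ are terminals. We give up if its value falls below $(1-\delta)\lambda$.

At a split, apply Lemma~\ref{lem:survive}. At a packing with $a$ or $b$ in a core, fix one such piece before its level is drawn and apply the same lemma. All pieces have value below $(1-\delta)\lambda$. So unless we give up, $a$ and $b$ are terminals of the same child, and the flow survives there. At a pivot or packing with $a,b\notin U'$, move to the child on the same graph.

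The only other case is a pivot $q$ with, say, $a\in U'$. Let $\mu'=(1-\gamma)\mu^*$. Unless the first test errs, $\cost_{\mu'}(a,q)\le\mu'cH_J$. The surviving flow gives $\cost_{\mu'}(a,b)\le\mu'h$. By Lemma~\ref{lem:cost}(2), the second test accepts both $a$ and $b$.

The number of terminals falls at every step, so we either reach this case or give up. Each of the at most $\Delta$ contractions loses at most $\lambda h/H_0$ in expectation, conditioned on everything before it. The expected total loss is thus at most $\delta\lambda/2$. By Markov's inequality we give up with probability at most $1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Round all lengths up to powers of two and double $h$. This costs a factor of two in the slack. Let $\lambda_i=(1+\delta)^i$ for $0\le i\le P$, where $P=O(\log n)$ is chosen so that $\lambda_P$ exceeds the total capacity. For each $i$, run $\Link$ independently $O(\log n)$ times with $\lambda=\lambda_i$. Let $\Gamma_i$ be the unweighted graph of all resulting links.

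The expected number of tests is polynomial, so with high probability none errs. By Lemma~\ref{lem:link}, with high probability the following also hold for every $i$:
\begin{itemize}
\item each edge of $\Gamma_i$ joins vertices with $\cost_{(1-5\delta)\lambda_i}\le\lambda_iD$;
\item each pair with $\flow_h\ge\lambda_i$ is within distance two in $\Gamma_i$.
\end{itemize}

\paragraph{Building a Tree.} Partition each $\Gamma_i$ by Theorem~\ref{thm:ldd} with $\beta=1/(4P+4)$. The parts have diameter $d=O(\log^2n)$. Let $\mathcal Q_i$ be the common refinement of the partitions of $\Gamma_0,\dots,\Gamma_i$. Let $\mathcal Q_{-1}=\{V\}$, and let $\mathcal Q_{P+1}$ consist of singletons. Put $w_{-1}=0$ and $w_i=(1-6\delta)\lambda_i$ for $i\ge0$.

Represent each class by its first vertex in a fixed order. For $-1\le i\le P$, join the representative of each class of $\mathcal Q_{i+1}$ to the representative of the class of $\mathcal Q_i$ containing it, if they differ, by an edge of weight $w_i$. This gives a tree $T$ in which $T(a,b)=w_i$, where $i$ is the last index at which $a$ and $b$ share a class. Output $O(\log n)$ independent such trees.

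\paragraph{Upper Bound.} Suppose $T(a,b)=w_i$ with $i\ge0$. Then $a$ and $b$ are joined by at most $d$ edges of $\Gamma_i$. Lemma~\ref{lem:cost} gives $\cost_{(1-5\delta)\lambda_i}(a,b)\le d\lambda_iD$, and hence $\flow_{dD/\delta}(a,b)\ge w_i$. Here $dD/\delta=h(\log n)^{O(1/(\eps^2\delta))}$.

\paragraph{Lower Bound.} If $\flow_h(a,b)>0$, then $\lambda_i\le\flow_h(a,b)<\lambda_{i+1}$ for some $i\ge0$. In each of $\Gamma_0,\dots,\Gamma_i$, fix an $a$--$b$ path with at most two edges. With probability at least $1/2$, none of these edges is cut, and then $T(a,b)\ge w_i\ge(1-7\delta)\flow_h(a,b)$. With high probability, every pair has such a tree.

The expected running time is $mn^{6\eps+o(1)}$. Dividing $\eps$ and $\delta$ by $10$ proves the theorem.\qed

\subsection{Few Trees Require Length Slack}\label{sec:lower}

The usual girth argument for distance oracles \cite{TZ05} applies. Suppose every $n$-vertex graph has $t$ trees satisfying the inequalities of Theorem~\ref{thm:main} for $h=1$ and slack $s$. Take a graph with unit lengths and capacities, girth greater than $s+1$, and $\Omega(n^{1+1/(s+1)})$ edges. Consider any spanning subgraph. The estimate for the ends of an original edge is positive if that edge is present and zero otherwise. So the components formed by the positive-weight edges of the trees determine the subgraph.

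Each tree gives one of at most $n^n$ partitions. Hence $tn\log n=\Omega(n^{1+1/(s+1)})$. For $t=\poly(\log n)$, this forces $s=\Omega(\log n/\log\log n)$.

\end{document}
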